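\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cpt}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\V}{W_0^{1,p}(\Om)}
\newcommand{\mps}{{\rm M}^{1,p}(\Om)}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Natural growth and Sobolev multipliers: a short proof]{A short proof of solvability in spaces of Sobolev multipliers for quasilinear equations with natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

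\begin{abstract}
Adimurthi and Phuc proved that, up to a smallness condition, the Dirichlet problem for equations modeled on $-\Delta_p u=|\nabla u|^p+\sigma$ has a solution whose gradient is a Sobolev multiplier exactly when $\sigma=\dv F$ with $|F|^{\frac1{p-1}}$ a Sobolev multiplier. We give a short proof of their theorem in its general form. The capacitary gradient bound behind it, previously deduced from an end-point weighted Calder\'on-Zygmund estimate, is obtained here from De Giorgi's oscillation estimate and a Whitney covering. The passage to the limit takes a single test function. The proof also removes hypotheses: the coefficients may be merely measurable, the complement of the domain need only satisfy a measure density condition, and the lower order term needs no sign condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{pde}
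\left\{\begin{array}{ll}
-\dv\cA(x,\nabla u)=\cB(x,u,\nabla u)+\sigma&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
where $\Om\subset\RR^n$ is a bounded domain, $\sigma$ is a distribution, and, for some $p>1$, the nonlinearities $\cA$ and $\cB$ grow like $|\nabla u|^{p-1}$ and $|\nabla u|^p$. The model case is
\begin{equation}\label{model}
-\Delta_pu=|\nabla u|^p+\sigma\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
which for $p=2$ is the stationary Kardar-Parisi-Zhang equation.

If $\sigma\geq0$ and \eqref{model} is solvable, then $\sigma$ and $|\nabla u|^p$ both satisfy a weighted Poincar\'e inequality for test functions supported in $\Om$; see \cite{HMV,JMV}. Adimurthi and Phuc \cite{AP} studied the solutions for which such an inequality persists up to the boundary. These are the functions $u\in\V$ with $|\nabla u|\in\mps$, where the multiplier space $\mps$ consists of all $f\in L^p(\Om)$ such that, for some $C>0$,
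\begin{equation}\label{mult}
\int_\Om|f|^p|\varphi|^p\,dx\leq C\int_{\RR^n}(|\nabla\varphi|^p+|\varphi|^p)\,dx\qquad\forall\varphi\in C_c^\infty(\RR^n).
\end{equation}
Their main result, \cite[Theorem 3.1]{AP}, identifies the data that produce such solutions. Our purpose is to prove it by a short and direct argument. In the model case the statement is as follows.

\begin{theorem}\label{thm-model}
{\rm(i)} If \eqref{model} has a solution $u\in\V$ with $|\nabla u|\in\mps$, then $\sigma=\dv F$ for some vector field $F$ with $|F|^{\frac1{p-1}}\in\mps$.

\noindent{\rm(ii)} Let $\Om$ be a bounded Lipschitz domain. If $\sigma=\dv F$ and the norm of $|F|^{\frac1{p-1}}$ in $\mps$ is smaller than a constant depending on $n,p,\Om$, then \eqref{model} has a solution $u\in\V$ with $|\nabla u|\in\mps$.
\end{theorem}

The result for \eqref{pde}, with all the estimates of \cite{AP}, is Theorem \ref{main} below.

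\begin{remark}
In \cite{AP}, the existence part requires $\cA$ to be differentiable in $\xi$ with small BMO seminorm in $x$, the domain to be sufficiently flat in the sense of Reifenberg, and $\cB$ to satisfy $\cB(x,s,\xi)\,{\rm sign}(s)\leq b_2|\xi|^p$. Theorem \ref{main} replaces flatness by a measure density condition and drops the other requirements.
\end{remark}

Let us recall the related literature. Ferone and Murat solved \eqref{pde} when $|F|^{\frac1{p-1}}$ is small in $L^n$ \cite{FM2} or in $L^{n,\infty}$ \cite{FM3}, and Mengesha and Phuc \cite{MP} treated data that are small in a Morrey space. The papers \cite{AP2,JMV} allow more general data, but do not give \eqref{mult} for $|\nabla u|$. For nonnegative measure data in $\RR^n$, related BMO and gradient bounds can be found in \cite{PV,Ver}.

As far as we know, the only previous proof of the theorem is the one in \cite{AP}. It has two substantial parts. The first is the bound
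\begin{equation}\label{key-intro}
\norm{|\nabla u|}_{\mps}\leq C\norm{|F|^{\frac1{p-1}}}_{\mps}
\end{equation}
for solutions $u\in\V$ of $\dv\cA(x,\nabla u)=\dv F$. This is imported from the $A_1$-weighted gradient estimate of \cite{AP1}, which in turn uses very weak solutions below the natural exponent, freezing of coefficients, and Lipschitz estimates at a flattened boundary. The second part is a compactness argument, based on the convergence theorem of \cite{BM} and on truncation at two levels. In addition, the Bessel potential estimates of \cite{MV} are used to put $\cB$ in divergence form.

We keep the outer scheme of \cite{AP}, namely approximation and Schauder's theorem in a small ball of $\mps$, but use none of these ingredients. The idea behind our proof of \eqref{key-intro} is that the gradient of a \emph{bounded} solution of the homogeneous equation is locally a multiplier, by Caccioppoli's inequality. On every ball, $u$ is close in energy to such a solution. We add up the resulting local inequalities over the Whitney balls of a level set of the maximal function of $\varphi$. The same bound also puts $\cB$ in divergence form. For compactness, we observe that a small multiplier norm of $|\nabla v|$ by itself forces $e^{\mu|v|}-1\in\V$. An exponential of $u_k-u$ is then an admissible test function, with no truncation.

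The individual devices are classical. Comparison with the homogeneous equation on balls goes back to Morrey and Campanato. Summing Poincar\'e inequalities over Whitney balls is familiar from the quasiadditivity of capacity; see, e.g., \cite{LS}. Exponential test functions of this kind come from \cite{BMP,BBM}, and are used in \cite{FM2,AP}. Apart from basic real and functional analysis, the only results we quote are the three in Theorem \ref{classical}.

\section{Assumptions on \texorpdfstring{$\cA$, $\cB$, $\Om$}{A, B, Omega} and the capacitary estimate}

We write $p'=p/(p-1)$, $d={\rm diam}(\Om)$, and $\norm{\varphi}_{1,p}^p=\int_{\RR^n}(|\nabla\varphi|^p+|\varphi|^p)\,dx$. Functions on $\Om$ are extended by zero, and the norm of $\V$ is $\norm{\nabla(\cdot)}_p$. For a ball $B$, we denote by $\theta B$ its concentric dilate and by $v_B$ the mean of $v$ over $B$. Suprema and oscillations are essential ones. Unless stated otherwise, constants in this section depend only on $n,p,d$ and the numbers $\Lambda_0,\Lambda_1,\kappa$ below; $C_\delta$ may also depend on $\delta$.

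\medskip
\noindent{\bf Assumption 1.} $\cA:\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory function, and there are $\Lambda_0,\Lambda_1>0$ such that, for a.e. $x$ and all $\xi\neq\eta$,
\begin{gather}
D(x,\xi,\eta):=(\cA(x,\xi)-\cA(x,\eta))\cdot(\xi-\eta)\geq\Lambda_0(|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2,\label{mono}\\
|\cA(x,\xi)|\leq\Lambda_1|\xi|^{p-1}.\label{growth}
\end{gather}
In particular $\cA(x,\xi)\cdot\xi\geq\Lambda_0|\xi|^p$. Moreover, for every $\delta>0$,
\begin{equation}\label{elem}
|\xi-\eta|^p\leq\delta|\eta|^p+C(\delta,p,\Lambda_0)\,D(x,\xi,\eta),
\end{equation}
because $|\xi|+|\eta|$ is comparable to $|\xi-\eta|$ when $|\xi-\eta|^p>\delta|\eta|^p$. By the Browder-Minty theorem \cite[Chapter 2]{Li}, the Dirichlet problem for $-\dv\cA(x,\nabla\,\cdot)$ on a bounded open set $G$, with boundary values in $W^{1,p}(G)$ and right-hand side in $(W_0^{1,p}(G))^*$, has a unique solution.

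\medskip
\noindent{\bf Assumption 2.} $\cB:\Om\times\RR\times\RR^n\to\RR$ is a Carath\'eodory function, and there are $b_0,b_1\geq0$ and $m>p-1$ such that
\begin{equation}\label{Bcond}
|\cB(x,s,\xi)|\leq b_0|\xi|^p+b_1|s|^m.
\end{equation}

\noindent{\bf Assumption 3.} There is $\kappa>0$ such that
\begin{equation}\label{density}
|B_r(x)\setminus\Om|\geq\kappa|B_r(x)|\qquad\text{for all }x\notin\Om\text{ and }r>0.
\end{equation}

\begin{remark}\label{reif}
It suffices to have \eqref{density}, with some constant $\kappa_0$, for $x\in\partial\Om$ and $r\leq R_0$. Indeed, for $x\notin\Om$ the ball $B_{r/2}(x)$ either misses $\Om$ or contains a boundary point, while $|\Om|\leq2^{-n}|B_r(x)|$ for $r>2d$. Hence $\kappa=2^{-n}\kappa_0\min\{1,R_0/(2d)\}^n$ works. This covers all bounded Lipschitz domains. It also covers $(\gamma,R_0)$-Reifenberg flat domains with $\gamma\leq1/2$. For these, if $x\in\partial\Om$ and $r\leq R_0$, then $\Om\cap B_r(x)\subset\{y_n>-r/2\}$ in suitable coordinates centered at $x$, so $\kappa_0=4^{-n}$. Thus the hypotheses of \cite[Theorem 3.1(ii)]{AP} imply Assumptions 1--3, with $\kappa=\kappa(n,d/R_0)$.
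\end{remark}

The capacity of a compact set $K\subset\RR^n$ is
\[
\cpt(K)=\inf\{\norm{\varphi}_{1,p}^p:\ \varphi\in C_c^\infty(\RR^n),\ 0\leq\varphi\leq1,\ \varphi=1\text{ on }K\}.
\]

\begin{definition}
For $g\in L^1(\Om)$, let $[g]\in[0,\infty]$ be the least constant such that $\int_K|g|\,dx\leq[g]\cpt(K)$ for all compact sets $K$. As in \cite{AP}, the norm of $\mps$ is $\norm{f}_{\mps}=[\,|f|^p]^{1/p}$.
\end{definition}

Let $\cM$ be the centered Hardy-Littlewood maximal operator. We use the following classical facts.

\begin{theorem}\label{classical}
{\rm(a) (Maz'ya; see \cite{Maz} or \cite[Chapter 7]{AH}.)} For all $\varphi\in W^{1,p}(\RR^n)$,
\[
\int|g||\varphi|^p\,dx\leq C(n,p)\,[g]\norm{\varphi}_{1,p}^p.
\]

\noindent{\rm(b) (Kinnunen \cite{Kin}.)} $\cM$ is bounded on $W^{1,p}(\RR^n)$. Consequently, every compact subset of the open set $\{\cM\varphi>t\}$ has capacity at most $C(n,p)\,t^{-p}\norm{\varphi}_{1,p}^p$.

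\noindent{\rm(c) (De Giorgi; see \cite[Chapter 7]{Giu} or \cite[Chapter 2]{LU}.)} Let $Q$ be a ball and $0\leq v\in W^{1,p}(Q)$. Suppose that
\begin{equation}\label{cacc}
\int|\psi|^p|\nabla w|^p\,dx\leq c\int w^p|\nabla\psi|^p\,dx
\end{equation}
for all $\psi\in C_c^\infty(Q)$ and all $w=(v-l)_+$, $l\geq0$. Suppose also that $|\{v=0\}\cap\frac12Q|\geq c^{-1}|Q|$. Then, with $C>0$ and $\varepsilon\in(0,1)$ depending only on $n,p,c$,
\[
\sup_{\frac12Q}v\leq C|Q|^{-1/p}\norm{v}_{L^p(Q)},\qquad\sup_{\frac12Q}v\leq(1-\varepsilon)\sup_Qv.
\]
\end{theorem}

By (a), $\norm{f}_{\mps}^p$ is comparable to the best constant in \eqref{mult}. By (a) and Poincar\'e's inequality, there is $c_*=c_*(n,p,d)$ such that
\begin{equation}\label{trace}
\int|g||w|^p\,dx\leq c_*^p\,[g]\norm{\nabla w}_p^p\qquad\forall w\in\V.
\end{equation}
H\"older's inequality then gives, for open $G\subset\Om$,
\begin{equation}\label{dual}
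\int|gw|\,dx\leq c_*[g]^{1/p}\norm{g}_{L^1(G)}^{1/p'}\norm{\nabla w}_p\qquad\forall w\in W_0^{1,p}(G).
\end{equation}
In particular $g\in(\V)^*$ whenever $[g]<\infty$. We also have, with $C=C(n,p,d)$,
\begin{equation}\label{easy}
\int_\Om|g|\,dx\leq C[g],\qquad\int_{B_r(x)}|g|\,dx\leq C[g]\,r^{n-p}\ \ (r\leq1),\qquad[g]\leq C\norm{g}_{n}.
\end{equation}
The first two bounds follow by using cutoff functions. The third follows from H\"older's inequality and $\norm{\varphi^p}_{n/(n-1)}\leq C\norm{\nabla\varphi^p}_1\leq C\norm{\varphi}_{1,p}^p$.

Our first lemma holds in every bounded domain and involves no equation.

\begin{lemma}\label{exp}
Let $t>0$, $v\in\V$, and $\norm{|\nabla v|}_{\mps}\leq t$. If $0\leq\mu\leq1/(2c_*t)$, then $e^{\mu|v|}-1\in\V$ and
\begin{equation}\label{exp1}
\norm{e^{\mu|v|}-1}_{\V}\leq2\mu\norm{\nabla v}_p.
\end{equation}
Moreover, for every $0<q<\infty$ there is $C=C(n,p,d,q)$ such that
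\begin{equation}\label{exp2}
\norm{v}_q\leq Ct\qquad\text{and}\qquad[\,|v|^q]\leq Ct^q.
\end{equation}
\end{lemma}

\begin{proof}
The function $w=e^{\mu\min\{|v|,j\}}-1\in\V$ satisfies $|\nabla w|\leq\mu(1+w)|\nabla v|$. By \eqref{trace},
\[
\norm{\nabla w}_p\leq\mu\norm{\nabla v}_p+\mu c_*t\norm{\nabla w}_p.
\]
Absorbing the last term and letting $j\to\infty$ gives \eqref{exp1}. Now take $\mu=1/(2c_*t)$. Since $\norm{\nabla v}_p\leq Ct$ by \eqref{easy}, Poincar\'e's inequality gives $\norm{e^{\mu|v|}-1}_p\leq C$. Hence $\norm{\mu v}_q\leq C$ for every $q$. Finally, $[\,|v|^q]\leq C\norm{v}_{nq}^q$ by \eqref{easy}.
\end{proof}

The next lemma combines Caccioppoli's inequality with the usual proof of H\"older continuity up to the boundary. No other regularity theory will be needed.

\begin{lemma}\label{harm}
Under Assumptions 1 and 3, there is $\alpha>0$ with the following property. Let $B\subset\RR^n$ be a ball of radius $r$, and let $h\in\V$ solve $\dv\cA(x,\nabla h)=0$ in $\Om\cap B$. Then for $0<\theta\leq1/8$ and $\psi\in C_c^\infty(\theta B)$,
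\[
\int|\psi|^p|\nabla h|^p\,dx\leq C\theta^{\alpha p}\Big(r^{p-n}\int_B|\nabla h|^p\,dx\Big)\int|\nabla\psi|^p\,dx.
\]
\end{lemma}

\begin{proof}
Let $w=(\pm h-l)_+$ and $\psi\in C_c^\infty(B)$. If $l\geq0$ or ${\rm supp}\,\psi\subset\Om$, then $w|\psi|^p\in W_0^{1,p}(\Om\cap B)$. Testing the equation with this function gives \eqref{cacc} with $c=(p\Lambda_1/\Lambda_0)^p$.

Let $Q\subset B$ be a concentric ball. If $\frac14Q\subset\Om$, put $Q'=\frac14Q$ and let $k$ be a median of $h$ on $\frac12Q'$. Otherwise put $Q'=Q$ and $k=0$. In either case, each of $(h-k)_+$ and $(k-h)_+$ vanishes on a fixed portion of $\frac12Q'$; in the second case this is due to \eqref{density}. We apply Theorem \ref{classical}(c) to both functions on $Q'$ and add the results. Using Poincar\'e's inequality for the first bound below, we get
\[
\osc_{\frac18B}h\leq Cr^{1-n/p}\norm{\nabla h}_{L^p(B)},\qquad\osc_{\frac18Q}h\leq(1-\varepsilon)\osc_Qh.
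\]
Iteration yields $\osc_{\theta B}h\leq C\theta^\alpha r^{1-n/p}\norm{\nabla h}_{L^p(B)}$. (For $p>n$ this is simply Morrey's inequality.)

Now let $k=h_{\theta B}$ if $\theta B\subset\Om$, and $k=0$ otherwise. In the latter case $\theta B\setminus\Om$ has positive measure, so in both cases $|h-k|\leq\osc_{\theta B}h$ on $\theta B$. The lemma follows by adding \eqref{cacc} for $w=(h-k)_+$ and $w=(k-h)_+$.
\end{proof}

We can now prove \eqref{key-intro}. It is convenient to allow an extra term on the right-hand side of the equation.

\begin{lemma}\label{key}
Let Assumptions 1 and 3 hold, and let $[f]<\infty$ and $|F|^{\frac1{p-1}}\in\mps$. Then the solution $u\in\V$ of $-\dv\cA(x,\nabla u)=f+\dv F$ satisfies
\[
\norm{|\nabla u|}_{\mps}\leq C_1\Big(\norm{|F|^{\frac1{p-1}}}_{\mps}+[f]^{\frac1{p-1}}\Big),
\]
where $C_1=C_1(n,p,\Lambda_0,\Lambda_1,\kappa,d)$.
\end{lemma}

\begin{proof}
Put
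\[
g=|F|^{p'}+[f]^{p'-1}|f|,\qquad d\nu=g\,dx,\qquad d\omega=|\nabla u|^p\,dx.
\]
Since $[g]\leq[\,|F|^{p'}]+[f]^{p'}$, it suffices to prove $\omega(K)\leq C[g]\cpt(K)$ for all compact sets $K$. By \eqref{dual}, for open $G\subset\Om$,
\begin{equation}\label{rhs}
|\langle f+\dv F,w\rangle|\leq C\nu(G)^{1/p'}\norm{\nabla w}_p\qquad\forall w\in W_0^{1,p}(G).
\end{equation}
Testing the equation with $u$ therefore gives
\begin{equation}\label{energy}
\omega(\Om)\leq C\nu(\Om)\leq C[g].
\end{equation}

\noindent{\bf Step 1.} We claim that for every ball $B$ of radius $r$, all $\delta>0$ and $\theta\in(0,1/8]$, and all $\psi\in C_c^\infty(\theta B)$ with $|\psi|\leq1$,
\begin{equation}\label{local}
\int|\psi|^p\,d\omega\leq C\theta^{\alpha p}\,\frac{\omega(B)}{r^{n-p}}\int|\nabla\psi|^p\,dx+\delta\,\omega(B)+C_\delta\,\nu(B).
\end{equation}
Let $h\in u+W_0^{1,p}(\Om\cap B)$ solve $\dv\cA(x,\nabla h)=0$ in $\Om\cap B$, with $h=u$ elsewhere. Testing this equation with $u-h$ gives $\int_B|\nabla h|^p\,dx\leq C\omega(B)$. Testing both equations with $u-h$, and using \eqref{elem} and \eqref{rhs}, we find
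\[
\norm{\nabla(u-h)}_p^p\leq\delta\,\omega(B)+C_\delta\,\nu(B)^{1/p'}\norm{\nabla(u-h)}_p.
\]
By Young's inequality, $\norm{\nabla(u-h)}_p^p\leq2\delta\,\omega(B)+C_\delta\,\nu(B)$. Since
\[
|\psi|^p|\nabla u|^p\leq2^p|\psi|^p|\nabla h|^p+2^p|\nabla(u-h)|^p,
\]
Lemma \ref{harm} gives \eqref{local} after renaming $\delta$.

\medskip
\noindent{\bf Step 2.} Next we show that
\begin{equation}\label{morrey}
\Phi(r):=r^{p-n}\omega(B_r(x))\leq C[g]\qquad\text{for all }x\in\RR^n,\ 0<r\leq1.
\end{equation}
In \eqref{local} take $B=B_r(x)$ and a cutoff $\psi$ with $\psi=1$ on $\frac\theta2B$ and $|\nabla\psi|\leq C/(\theta r)$. Together with \eqref{easy}, this gives
\[
\Phi(\theta r/2)\leq C(\theta^{\alpha p}+\delta\theta^{p-n})\Phi(r)+C_\delta\,\theta^{p-n}[g].
\]
Fix first $\theta$ and then $\delta$ so that the coefficient of $\Phi(r)$ is at most $1/2$. By \eqref{energy}, $\Phi\leq C[g]$ on $[\theta/2,1]$, and \eqref{morrey} follows by induction.

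\medskip
\noindent{\bf Step 3.} For $\tau>0$, let
\[
N=\sup_{K\text{ compact}}\frac{\omega(K)}{\cpt(K)+\tau}.
\]
The only role of $\tau$ is to make $N$ finite. Fix a nonempty compact set $K$ and a function $\varphi$ as in the definition of $\cpt(K)$, and put $J=\norm{\varphi}_{1,p}^p$. The set $U=\{\cM\varphi>3^{-n}/2\}$ is open and bounded, and it contains $K$. By Theorem \ref{classical}(b) and inner regularity,
\begin{equation}\label{U}
|U|\leq CJ,\qquad\nu(U)\leq C[g]J,\qquad\omega(U)\leq CN(J+\tau).
\end{equation}

Take a Whitney covering of $U$, that is, balls $B_i=B_{r_i}(x_i)$ with $2r_i=\dist(x_i,\RR^n\setminus U)$ such that
\[
U=\bigcup_i\tfrac1{16}B_i,\qquad\sum_i\chi_{B_i}\leq C(n)\chi_U.
\]
(It is obtained from Vitali's lemma applied to the balls with centers $x\in U$ and radii $\dist(x,\RR^n\setminus U)/160$.) We claim that for every $\delta>0$,
\begin{equation}\label{absorb}
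\omega(K)\leq C_\delta[g]J+C\delta N(J+\tau).
\end{equation}
If some $r_i>1$, then $CJ\geq|U|\geq|B_1(0)|$, and \eqref{absorb} follows from \eqref{energy}. So assume that $r_i\leq1$ for all $i$.

Each $B_i$ lies in a ball $B_{3r_i}(y_i)$ with $y_i\notin U$. Hence $\varphi_{B_i}\leq3^n\cM\varphi(y_i)\leq1/2$. Let
\[
\psi_i=\eta_i\,(\varphi-\varphi_{B_i}),
\]
where $\eta_i\in C_c^\infty(\frac18B_i)$, $0\leq\eta_i\leq1$, $\eta_i=1$ on $\frac1{16}B_i$, and $|\nabla\eta_i|\leq C/r_i$. Then $|\psi_i|\leq1$ everywhere and $\psi_i\geq1/2$ on $K\cap\frac1{16}B_i$. By Poincar\'e's inequality, $\int|\nabla\psi_i|^p\,dx\leq C\int_{B_i}|\nabla\varphi|^p\,dx$. Now \eqref{local} with $\theta=1/8$ and \eqref{morrey} yield
\[
\omega(K)\leq2^p\sum_i\int|\psi_i|^p\,d\omega\leq C\sum_i\Big([g]\int_{B_i}|\nabla\varphi|^p\,dx+\delta\,\omega(B_i)+C_\delta\,\nu(B_i)\Big).
\]
The bounded overlap of the $B_i$ and \eqref{U} give \eqref{absorb}.

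Taking the infimum over $\varphi$ in \eqref{absorb}, and then the supremum over $K$, we obtain $N\leq C_\delta[g]+C\delta N$. With $\delta=1/(2C)$ this gives $N\leq C[g]$, uniformly in $\tau$. It remains to let $\tau\to0$.
\end{proof}

\section{The general equation and the main theorem}

Solutions of \eqref{pde} are understood in the sense of distributions. By Remark \ref{reif}, the following result contains \cite[Theorem 3.1]{AP} as well as Theorem \ref{thm-model}.

\begin{theorem}\label{main}
{\rm(i)} Let $\Om$ be any bounded domain, let $\cA$ satisfy \eqref{growth}, and let $\cB$ satisfy \eqref{Bcond}. Suppose that $u\in\V$ solves \eqref{pde} and $t:=\norm{|\nabla u|}_{\mps}<\infty$. Then $\sigma=\dv F$ for a vector field $F$ with
\[
\norm{|F|^{\frac1{p-1}}}_{\mps}\leq C\big(t+t^{\frac p{p-1}}+t^{\frac m{p-1}}\big),
\]
where $C=C(n,p,m,\Lambda_1,b_0,b_1,d)$.

\noindent{\rm(ii)} Let Assumptions 1--3 hold. There are positive constants $T_0$ and $c_0$, depending only on $n,p,\Lambda_0,\Lambda_1,\kappa,d$, and $\lambda_0$, depending also on $m,b_0,b_1$, with the following property. If $\sigma=\dv F$ and
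\[
a:=\norm{|F|^{\frac1{p-1}}}_{\mps}\leq\lambda_0^{1/p},
\]
then \eqref{pde} has a solution $u\in\V$ with $\norm{|\nabla u|}_{\mps}\leq T_0\,a$. Moreover, for all $\mu\in[0,\mu_0]$, where $\mu_0=c_0/a$, we have $e^{\mu|u|}-1\in\V$ and
\begin{equation}\label{final}
\norm{e^{\mu|u|}-1}_{\V}\leq2(2/\Lambda_0)^{\frac1{p-1}}\,\mu\norm{F}_{p'}^{\frac1{p-1}}.
\end{equation}
\end{theorem}

Both parts use the following consequence of \eqref{Bcond} and \eqref{exp2}. If $v\in\V$ and $\norm{|\nabla v|}_{\mps}\leq t$, then
\begin{equation}\label{Bbound}
[\cB(\cdot,v,\nabla v)]\leq C_2(t^p+t^m),\qquad C_2=C_2(n,p,m,b_0,b_1,d).
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}(i).}
Let $f=\cB(\cdot,u,\nabla u)\chi_\Om$, and let $\widetilde\Om\supset\Om$ be a ball of radius $d$. The $p$-Laplacian satisfies Assumption 1, and $\widetilde\Om$ satisfies Assumption 3 with $\kappa=1/2$. By Lemma \ref{key} and \eqref{Bbound}, the solution $z\in W_0^{1,p}(\widetilde\Om)$ of $-\Delta_pz=f$ satisfies
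\[
\norm{|\nabla z|}_{\mps}\leq C[f]^{\frac1{p-1}}\leq C\big(t^{\frac p{p-1}}+t^{\frac m{p-1}}\big).
\]
In $\Om$ we have $\sigma=\dv F$ with $F=|\nabla z|^{p-2}\nabla z-\cA(x,\nabla u)$. Since $|F|^{\frac1{p-1}}\leq C(|\nabla z|+|\nabla u|)$, the estimate follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(ii).}
If $a=0$, take $u=0$. Otherwise let $T_0=2C_1$, with $C_1$ from Lemma \ref{key}, and put $t=T_0a$. We impose three smallness conditions on $a$, one in each step; together they determine $\lambda_0$. The set
\[
E=\{v\in\V:\ \norm{|\nabla v|}_{\mps}\leq t\}
\]
is convex, closed, and bounded in $\V$.

\medskip
\noindent{\bf Step 1.} Let $\cB_k=\max\{-k,\min\{\cB,k\}\}$ for $k\in\mathbb N$. We find $u_k\in E$ such that
\begin{equation}\label{approx}
-\dv\cA(x,\nabla u_k)=\cB_k(x,u_k,\nabla u_k)+\dv F\quad\text{in }\Om.
\end{equation}
For $v\in E$, let $S(v)\in\V$ be the solution of
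\[
-\dv\cA(x,\nabla S(v))=\cB_k(x,v,\nabla v)+\dv F.
\]
Since $p,m>p-1$, we have $C_2(t^p+t^m)\leq a^{p-1}$ when $a$ is small. Then Lemma \ref{key} and \eqref{Bbound} give $\norm{|\nabla S(v)|}_{\mps}\leq2C_1a=t$, so $S(E)\subset E$.

As in Step 1 of Lemma \ref{key}, inequality \eqref{elem} shows that the solutions $z_1,z_2\in\V$ with right-hand sides $G_1,G_2\in(\V)^*$ satisfy
\[
\norm{\nabla(z_1-z_2)}_p^p\leq\delta\norm{\nabla z_2}_p^p+C_\delta\norm{G_1-G_2}_{(\V)^*}^{p'}\qquad\forall\delta>0.
\]
Thus the solution operator is continuous from $(\V)^*$ to $\V$. The map $v\mapsto\cB_k(\cdot,v,\nabla v)$ has bounded range in $L^{p'}(\Om)$, and it is continuous from $\V$ to $L^{p'}(\Om)$ by dominated convergence. Since $L^{p'}(\Om)$ embeds compactly in $(\V)^*$, the map $S$ is continuous and $S(E)$ is precompact. Schauder's theorem provides a fixed point $u_k$.

\medskip
\noindent{\bf Step 2.} Assume that $t\leq t_0$, with $t_0$ from Lemma \ref{compact} below. Along a subsequence, $u_k\to u\in E$ strongly in $\V$, and $(u_k,\nabla u_k)\to(u,\nabla u)$ a.e. By \eqref{Bcond} and \eqref{exp2}, the functions $\cB_k(\cdot,u_k,\nabla u_k)$ are equi-integrable, so they converge to $\cB(\cdot,u,\nabla u)$ in $L^1(\Om)$. Also $\cA(\cdot,\nabla u_k)\to\cA(\cdot,\nabla u)$ in $L^{p'}$. Hence $u$ solves \eqref{pde}.

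\medskip
\noindent{\bf Step 3.} By \eqref{Bbound} and \eqref{dual}, we may test \eqref{pde} with $u$. This gives
\[
\Lambda_0\norm{\nabla u}_p^p\leq\norm{F}_{p'}\norm{\nabla u}_p+b_0\int_\Om|\nabla u|^p|u|\,dx+b_1\int_\Om|u|^{m+1-p}|u|^p\,dx.
\]
By \eqref{dual}, the first integral is at most $c_*t\norm{\nabla u}_p^p$. By \eqref{trace} and \eqref{exp2}, the second is at most $Ct^{m+1-p}\norm{\nabla u}_p^p$. For small $a$ we conclude that $\norm{\nabla u}_p^{p-1}\leq(2/\Lambda_0)\norm{F}_{p'}$. Lemma \ref{exp} now yields \eqref{final} with $c_0=1/(2c_*T_0)$. \qed

\medskip
It remains to prove the lemma used in Step 2.

\begin{lemma}\label{compact}
Let Assumptions 1 and 2 hold, and let $F\in L^{p'}(\Om,\RR^n)$. There is $t_0=t_0(n,p,\Lambda_0,b_0,d)>0$ such that every sequence of solutions $u_k\in\V$ of \eqref{approx} with $\norm{|\nabla u_k|}_{\mps}\leq t_0$ has a subsequence that converges strongly in $\V$.
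\end{lemma}

\begin{proof}
By \eqref{elem} there is $\beta=\beta(p,\Lambda_0,b_0)>0$ such that
\begin{equation}\label{beta}
b_0|\xi|^p\leq\beta D(x,\xi,\eta)+C|\eta|^p.
\end{equation}
Let $t_0=1/(4c_*\beta)$. Along a subsequence, $u_k\to u$ weakly in $\V$ and a.e. Closed convex sets are weakly closed, so $\norm{|\nabla u|}_{\mps}\leq t_0$. Put
\[
w_k=u_k-u,\qquad D_k=D(x,\nabla u_k,\nabla u),\qquad\phi_k=\beta^{-1}{\rm sign}(w_k)\,(e^{\beta|w_k|}-1).
\]
Lemma \ref{exp}, applied to the positive and negative parts of $w_k$ with $t=2t_0$, shows that $\{\phi_k\}$ is bounded in $\V$. Since $\phi_k\to0$ a.e., both $\phi_k$ and $|\phi_k|$ tend to zero weakly in $\V$ and strongly in $L^p(\Om)$.

We test \eqref{approx} with $\phi_k$. Since $\nabla\phi_k=(1+\beta|\phi_k|)\nabla w_k$,
\[
\int_\Om(1+\beta|\phi_k|)D_k\,dx=\int_\Om\cB_k(x,u_k,\nabla u_k)\,\phi_k\,dx-\int_\Om(\cA(x,\nabla u)+F)\cdot\nabla\phi_k\,dx,
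\]
and all the integrals are finite. By \eqref{Bcond} and \eqref{beta}, $|\cB_k(x,u_k,\nabla u_k)|\leq\beta D_k+C|\nabla u|^p+b_1|u_k|^m$. The terms containing $\beta$ cancel, leaving
\[
\int_\Om D_k\,dx\leq C\int_\Om|\nabla u|^p|\phi_k|\,dx+b_1\int_\Om|u_k|^m|\phi_k|\,dx-\int_\Om(\cA(x,\nabla u)+F)\cdot\nabla\phi_k\,dx.
\]
The first and third integrals on the right tend to zero by weak convergence, because $|\nabla u|^p\in(\V)^*$ by \eqref{dual} and $\cA(\cdot,\nabla u)+F\in L^{p'}$. The second tends to zero because $\{|u_k|^m\}$ is bounded in $L^{p'}(\Om)$ by \eqref{exp2}. Thus $\int_\Om D_k\,dx\to0$. By \eqref{elem}, $\limsup_k\norm{\nabla w_k}_p^p\leq\delta\norm{\nabla u}_p^p$ for every $\delta>0$, which proves the lemma.
\end{proof}

\begin{thebibliography}{HMV}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[AP]{AP} K. Adimurthi and N. C. Phuc, \emph{Quasilinear equations with natural growth in the gradients in spaces of Sobolev multipliers}, arXiv:1804.09611.

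\bibitem[AP1]{AP1} K. Adimurthi and N. C. Phuc, \emph{An end-point global gradient weighted estimate for quasilinear equations in non-smooth domains}, arXiv:1412.7057.

\bibitem[AP2]{AP2} K. Adimurthi and N. C. Phuc, \emph{Nonlinear equations with gradient natural growth and distributional data, with applications to a Schr\"odinger type equation}, arXiv:1804.09612.

\bibitem[BBM]{BBM} A. Bensoussan, L. Boccardo, and F. Murat, \emph{On a non linear partial differential equation having natural growth terms and unbounded solution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 347--364.

\bibitem[BM]{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem[BMP]{BMP} L. Boccardo, F. Murat, and J.-P. Puel, \emph{Existence of bounded solutions for non linear elliptic unilateral problems}, Ann. Mat. Pura Appl. 152 (1988), 183--196.

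\bibitem[FM1]{FM2} V. Ferone and F. Murat, \emph{Nonlinear problems having natural growth in the gradient: an existence result when the source terms are small}, Nonlinear Anal. 42 (2000), 1309--1326.

\bibitem[FM2]{FM3} V. Ferone and F. Murat, \emph{Nonlinear elliptic equations with natural growth in the gradient and source terms in Lorentz spaces}, J. Differential Equations 256 (2014), 577--608.

\bibitem[Giu]{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[HMV]{HMV} K. Hansson, V. G. Maz'ya, and I. E. Verbitsky, \emph{Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. 37 (1999), 87--120.

\bibitem[JMV]{JMV} B. Jaye, V. G. Maz'ya, and I. E. Verbitsky, \emph{Quasilinear elliptic equations and weighted Sobolev-Poincar\'e inequalities with distributional weights}, Adv. Math. 232 (2013), 513--542.

\bibitem[Kin]{Kin} J. Kinnunen, \emph{The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

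\bibitem[LU]{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem[LS]{LS} J. Lehrb\"ack and N. Shanmugalingam, \emph{Quasiadditivity of variational capacity}, arXiv:1211.6933.

\bibitem[Li]{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem[Maz]{Maz} V. G. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem[MV]{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995), 81--115.

\bibitem[MP]{MP} T. Mengesha and N. C. Phuc, \emph{Quasilinear Riccati type equations with distributional data in Morrey space framework}, J. Differential Equations 260 (2016), 5421--5449.

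\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \emph{BMO solutions to quasilinear equations of $p$-Laplace type}, arXiv:2105.05282.

\bibitem[Ver]{Ver} I. E. Verbitsky, \emph{Quasilinear elliptic equations with sub-natural growth terms and nonlinear potential theory}, arXiv:1905.08121.

\end{thebibliography}

\end{document}
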